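\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\maxleaves}{\textsc{Maximum Leaf Spanning Arborescence}}

\begin{document}

\title{A 1.209-Approximation for Leafy Spanning Arborescences in DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a message is broadcast along a spanning arborescence of a network, only the internal vertices have to retransmit it, so arborescences with many leaves are desirable.
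We study the problem of maximizing the number of leaves in rooted directed acyclic graphs.
Fernandes and Lintzmayer gave a $\frac32$-approximation for it. The ratio was later lowered to $\frac43$, and known results on complementary set cover imply a ratio of $\frac{240}{193}\approx1.244$.
We present a deterministic $(\frac{168}{139}+\eps)$-approximation, where $\frac{168}{139}<1.209$.
Its ratio is $\frac65+\eps$ when all out-degrees are at most four.
The same algorithm approximates unweighted $4$-set cover within $\frac32+\eps$ and unweighted $5$-set cover within $\frac{101}{60}+\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Spanning trees with many leaves are a classical topic in network design.
In a directed network with one source, a broadcast follows a spanning tree whose arcs point away from the source, and every leaf of this tree is a node that needs no forwarding equipment.

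A \emph{dag} is a directed graph without directed cycles.
It is \emph{rooted} if some vertex, its \emph{root}, reaches all other vertices.
An \emph{arborescence} is a rooted dag in which every vertex other than the root has in-degree one.
Its vertices of out-degree zero are its \emph{leaves}, and the others are \emph{internal}.
In the \maxleaves\ problem on dags, we receive a rooted dag $D$ and look for a spanning arborescence of $D$ with as many leaves as possible.
We write $\opt(D)$ for this maximum.

For general digraphs, Daligault and Thomass\'e~\cite{DT} obtained a $92$-approximation.
For dags, Schwartges, Spoerhase, and Wolff~\cite{SSW} proved MaxSNP-hardness and gave a $2$-approximation.
Fernandes and Lintzmayer improved the ratio to $\frac32$~\cite{FL1} and then to $\frac75$~\cite{FL2}.
Neuwohner~\cite{N} recast the problem as a packing problem in a family closed under subsets, and reached $\frac43$.

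The ratio $\frac43$ is the best we have seen stated for this problem, but more follows from the literature on set cover.
Neuwohner's formulation is the same as \emph{complementary set cover}, where one maximizes the number of elements minus the number of sets in the cover.
For that objective, the semi-local optimization of Duh and F\"urer~\cite{DF} gives ratio $\frac{360}{289}$, and $\frac65$ if the sets have at most three elements.
Athanassopoulos, Caragiannis, Kaklamanis, and Kyropoulou~\cite{ACKK} improved the general ratio to $\frac{240}{193}\approx1.244$.
For the usual objective of $k$-set cover, F\"urer and Yu~\cite{FY} obtained the ratios $\frac{73}{48}$ for $k=4$ and $\frac{26}{15}+\eps$ for $k=5$.
On instances that can be partitioned into $5$-sets, the value $\frac{26}{15}$ corresponds to $\frac{60}{49}\approx1.224$ for the complementary objective.

We give a $(\frac{168}{139}+\eps)$-approximation for every fixed $\eps>0$, and hence a $1.209$-approximation.
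The algorithm runs one local search twice, with two different weights.
As in~\cite{DF,FY}, sets of size two are chosen by a matching algorithm, and the search never increases the number of sets of size one.
Local search with distorted weights was used for set packing by Berman~\cite{B}, and Tong and Xu~\cite{TX} follow it by a second phase that recovers part of the true objective.

The main new ingredient is in the analysis.
The ban on new sets of size one forbids many natural improvements.
Because of it, F\"urer and Yu guarantee only $\frac7{16}$ of the optimal number of $4$-sets, a bound they report as tight for their procedure, in place of the $\frac12-\eps$ that Hurkens and Schrijver~\cite{HS} obtain without the ban.
We show that this loss disappears when large enough exchanges are allowed, because a forbidden improvement can be combined with exchanges of gain zero that release the elements it needs.
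A counting argument shows that a bounded number of such auxiliary exchanges suffices.

Section~\ref{sec:algo} describes the algorithm.
Section~\ref{sec:local} develops the counting argument, and Section~\ref{sec:ratio} derives the approximation ratio.
Section~\ref{sec:cover} treats dags of out-degree at most four and set cover.
Section~\ref{sec:future} discusses what remains open.

\section{The algorithm}
\label{sec:algo}

Let $D$ be a dag with root $r$.
A nonempty set of vertices is \emph{feasible} if its members have a common in-neighbor.
Nonempty subsets of feasible sets are feasible, and so is $\{v\}$ for every $v\ne r$.
Throughout the paper, a \emph{partition} is a partition into feasible sets.
For $U\subseteq V(D)\setminus\{r\}$, let $c(U)$ be the least number of parts in a partition of $U$.
The next lemma is essentially in~\cite{N}.

\begin{lemma}\label{lem:reduction}
A partition of $V(D)\setminus\{r\}$ with $p$ parts can be turned in polynomial time into a spanning arborescence with at least $|V(D)|-p$ leaves.
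Moreover, $\opt(D)=|V(D)|-c(V(D)\setminus\{r\})$.
\end{lemma}
\begin{proof}
For each part, make a common in-neighbor the parent of all its members.
As $D$ is acyclic, following parents always leads to $r$.
So we get a spanning arborescence with at most $p$ internal vertices.
Conversely, the sets of children of the internal vertices of a spanning arborescence form a partition of $V(D)\setminus\{r\}$.
\end{proof}

An \emph{$i$-part} is a part with $i$ elements, and $a_i(\cA)$ is the number of $i$-parts of a partition~$\cA$.
Let $S(\cA)$ be the union of the $1$-parts of $\cA$. We call $\cA$ \emph{proper} if $S(\cA)=\emptyset$.
A part is \emph{large} if it has at least three elements.
Two partitions of the same set are \emph{$q$-neighbors} if at most $q$ large parts belong to exactly one of them.
They may differ in any number of smaller parts.

For $W\ge1$, let
\[\val_W(\cA)\ =\ a_4(\cA)+W\,a_5(\cA)\;.\]
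The \emph{$W$-score} of $\cA$ is the triple $(-a_1(\cA),\ \val_W(\cA),\ a_3(\cA))$, and scores are compared lexicographically.
A partition is \emph{$(W,q)$-stable} if none of its $q$-neighbors has a larger $W$-score.
Algorithm~\ref{alg:improve} computes a stable partition.

\begin{algorithm}[ht]
\begin{algorithmic}
\Require{a partition $\cA$ of a set with no feasible subset of size six, $W\ge1$, and an integer $q$}
\Ensure{a $(W,q)$-stable partition whose $W$-score is at least that of $\cA$}
\While{some $q$-neighbor $\cA'$ of $\cA$ has a larger $W$-score}
  \State $\cA\gets\cA'$
\EndWhile
\State \Return $\cA$
\end{algorithmic}
\caption{\textsc{Improve}($\cA$, $W$, $q$)}
\label{alg:improve}
\end{algorithm}

For fixed $q$, this takes polynomial time.
Indeed, on $n$ elements there are $n^{O(q)}$ choices for the large parts of $\cA'$.
For each choice, the best completion is given by a maximum matching~\cite{E} in the graph of feasible pairs on the other elements.
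There are at most $(n+1)^4$ scores, which bounds the number of iterations.

Algorithm~\ref{alg:main} is our approximation. The integer $L$ controls its accuracy.

\begin{algorithm}[ht]
\begin{algorithmic}
\Require{a dag $D$ with root $r$, and an integer $L\ge2$}
\Ensure{a spanning arborescence of $D$ with at least $(\frac{139}{168}-\frac1L)\,\opt(D)$ leaves}
\State $q\gets5000\,L\cdot9^L$; \ $\cB\gets\emptyset$; \ $U_0\gets V(D)\setminus\{r\}$
\While{$U_0$ has a feasible subset $B$ of size six}
  \State $\cB\gets\cB\cup\{B\}$; \ $U_0\gets U_0\setminus B$
\EndWhile
\State $\cA_0\gets$ \Call{Improve}{$\{\{u\}:u\in U_0\}$, $25$, $q$}
\State let $\cA_1$ be $\cA_0$ without its $1$-parts
\State $\cA_2\gets$ \Call{Improve}{$\cA_1$, $11/4$, $q$}
\State \Return the arborescence given by Lemma~\ref{lem:reduction} for $\cB\cup(\cA_0\setminus\cA_1)\cup\cA_2$
\end{algorithmic}
\caption{\textsc{TwoWeights}($D$, $L$)}
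\label{alg:main}
\end{algorithm}

From now on, $q$, $\cB$, $U_0$, $\cA_0$, $\cA_1$, and $\cA_2$ have their final values in this algorithm, and $U=U_0\setminus S(\cA_0)$.
Both $\cA_1$ and $\cA_2$ are proper partitions of $U$.
The second is $(\frac{11}4,q)$-stable.
The first is $(25,q)$-stable, since a better neighbor of $\cA_1$ would extend to a better neighbor of $\cA_0$.

Let us check that nothing is lost by setting the $1$-parts of $\cA_0$ aside.
The argument uses alternating paths, as in~\cite{DF}.

\begin{lemma}\label{lem:repair}
Let $\cP$ and $\cQ$ be partitions of the same set, and let $u\in S(\cP)\setminus S(\cQ)$.
Then $\cP$ has a $2$-neighbor $\cP'$ with $|\cP'|\le|\cP|$ and $S(\cP')\subseteq(S(\cP)\setminus\{u\})\cup S(\cQ)$.
\end{lemma}
\begin{proof}
We modify $\cP$ in steps, starting with $u_0=u$.
In step $i$, the set $\{u_i\}$ is a part of the current partition, and the part $Q_i$ of $\cQ$ containing $u_i$ has at least two elements.
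If $Q_i=Q_j$ for some $j<i$, add $u_i$ to the pair formed in step $j$ and stop.
Otherwise, choose $v_i\in Q_i\setminus\{u_i\}$, remove it from its part, and form the pair $\{u_i,v_i\}$.
If this leaves behind a $1$-part $\{u_{i+1}\}$ with $u_{i+1}\notin S(\cQ)$, go to step $i+1$. If not, stop.

The new pairs lie in distinct parts of $\cQ$, so none of them is broken later, and the process ends.
No step increases the number of parts.
Only the last step can affect large parts, and it either creates one or shrinks one.
\end{proof}

\begin{lemma}\label{lem:proper}
There is a proper partition $\cO$ of $U$ with $|\cO|=c(U_0)-|S(\cA_0)|$.
\end{lemma}
\begin{proof}
Among the partitions of $U_0$ with $c(U_0)$ parts, let $\cO_0$ minimize $|S(\cO_0)\setminus S(\cA_0)|$.
Lemma~\ref{lem:repair} with $\cP=\cO_0$ and $\cQ=\cA_0$ shows that $S(\cO_0)\subseteq S(\cA_0)$.
If the inclusion were strict, the same lemma with the roles reversed would give a $2$-neighbor of $\cA_0$ with fewer $1$-parts.
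So $S(\cO_0)=S(\cA_0)$, and we obtain $\cO$ by deleting the $1$-parts of $\cO_0$.
\end{proof}

We fix such a partition $\cO$, and write $n=|U|$, $m=|\cO|$, and $m_i=a_i(\cO)$.

\section{Exchanges at a stable partition}
\label{sec:local}

In this section, $\cA$ is a proper $(W,q)$-stable partition of $U$, for some $W\ge1$.
We move $\cA$ towards $\cO$ by many exchanges of gain zero, and then show that a small improvement of the resulting partition would yield a better $q$-neighbor of $\cA$ itself.
These constructions are used only in the analysis.

For $Y\subseteq U$, let $\cA^Y$ be the partition formed by the nonempty sets among
\[A\setminus Y\quad(A\in\cA)\qquad\text{and}\qquad O\cap Y\quad(O\in\cO)\;.\]
We call $Y$ \emph{safe} if $\cA^Y$ is proper.
The nonempty sets $A\setminus Y$ are the \emph{remainders}.
For $k\in\{3,4\}$, an element outside $Y$ is \emph{$k$-loose} if its remainder has at most $k$ elements, and \emph{$k$-fixed} otherwise.
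A safe set $Y$ is \emph{$k$-saturated} if no nonempty set of $k$-loose elements can be added to it keeping it safe.
To \emph{$k$-saturate} a safe set is to make such additions for as long as possible.
This does not change the remainders with more than $k$ elements.

Let $G_Y$ be the multigraph on the vertex set $\cO$ that has an edge for each remainder of size two, joining the parts of $\cO$ that contain its two elements.
Loops are allowed.
To \emph{add} an edge to $Y$ is to add both its elements.
A component of $G_Y$ \emph{contains} an element if one of its vertices does.
The components in the next lemma are close relatives of the blocking trees of~\cite{FY}.

\begin{lemma}\label{lem:forest}
Let $Y$ be $k$-saturated, and let $f$ be the number of $k$-fixed elements.
\begin{enumerate}[\rm(i)]
\item The graph $G_Y$ is a forest.
\item If $O\in\cO$ meets $Y$, then no other vertex of its tree meets $Y$, and every $k$-loose element contained in that tree belongs to an edge.
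\item $n\le f+\sum_{O\in\cO}\max\{2,|O\cap Y|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding the edges of a cycle, possibly of length one or two, keeps $Y$ safe. This proves~(i).

Call a $k$-loose element \emph{spare} if its remainder has at least three elements.
Suppose that $O$ meets $Y$, so that $|O\cap Y|\ge2$.
If another vertex of its tree met $Y$, we could safely add the path between them.
If a vertex $O'$ of its tree contained a spare element, we could safely add that element and the path from $O$ to $O'$.
This proves~(ii).

No tree contains three spare elements.
Indeed, if two of them lay in different remainders, or in the same remainder of size four, we could safely add these two and the path between their vertices.
Otherwise the three would form a remainder, and we could safely add all of them and the smallest subtree containing them.

The edges of a tree with $j$ vertices have $2(j-1)$ elements.
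So, whether or not a vertex of a tree meets $Y$, the number of $k$-loose elements in the tree is at most twice the number of its vertices disjoint from $Y$.
Summing over all trees gives~(iii).
\end{proof}

Let $Y$ be $k$-saturated and let $O\in\cO$ meet $Y$.
A \emph{trail} from $O$ consists of the elements of the edges of a path of $G_Y$ starting at $O$, together with one $k$-fixed element of the last vertex of the path.
This element is the \emph{end} of the trail. The path may have no edges.
A trail has exactly one element in $O$, its \emph{start}, and exactly two in every other vertex of the path.

Every $e\in O\setminus Y$ is the start of a trail.
This is clear if $e$ is $k$-fixed.
Otherwise $e$ belongs to an edge, and we follow the tree through this edge until we reach a vertex $O'$ of degree one.
By Lemma~\ref{lem:forest}(ii), $O'$ is disjoint from $Y$ and has just one $k$-loose element.
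Since $\cO$ is proper, $O'$ has a $k$-fixed element.
Trails with distinct starts are disjoint, by Lemma~\ref{lem:forest}(i) and~(ii).

\subsection*{Swaps}

Given a $3$-saturated set $Y$, call $O\in\cO$ \emph{ready} if $|O\cap Y|=3$, and call a part of $\cA$ \emph{intact} if it is disjoint from $Y$.
A \emph{swap} $\sigma$ consists of a ready set $O_\sigma$, an intact $4$-part $A_\sigma$, and a trail $T_\sigma$ from $O_\sigma$ that ends in $A_\sigma$.
Adding $T_\sigma$ to $Y$ destroys the $4$-part $A_\sigma$ and creates the $4$-part $F_\sigma=O_\sigma\cap(Y\cup T_\sigma)$.

Starting with $Y=\emptyset$, repeat the following round.
\begin{enumerate}[1.]
\item $3$-saturate $Y$.
\item Choose a maximal family of swaps whose sets $O_\sigma$ are distinct and whose sets $A_\sigma$ are distinct.
\item If the family has at most $n/L$ members, stop. Otherwise, \emph{perform} its swaps, that is, add all their trails to $Y$.
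\end{enumerate}
The set $Y$ stays safe and never meets a $5$-part of $\cA$.
No part of $\cA$ is $A_\sigma$ for two performed swaps, and no part of $\cO$ is $O_\sigma$ for two of them.
In particular, swaps are performed in fewer than $L$ rounds.
Let $\emptyset=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_s$ be the initial set followed by the sets obtained after each saturation and after each family of swaps.
From now on $Y=Y_s$, and the words ready and intact refer to this $3$-saturated set.
Every $4$-part of $\cA$ is either intact or equal to $A_\sigma$ for a performed swap $\sigma$.

The partition $\cA^Y$ may be far from $\cA$.
The following lemma is the core of the analysis. It says that any small piece of $\cA^Y$ can be reproduced in a neighbor of $\cA$.

\begin{lemma}\label{lem:local}
Let $Y\subseteq Y'\subseteq Y''$ be safe sets such that $Y'$ meets no intact $4$-part, and let $X\subseteq Y''$.
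There is a safe set $Z$ with $X\subseteq Z\subseteq Y''$ such that
\begin{enumerate}[\rm(i)]
\item $F_\sigma\subseteq Z$ for every performed swap $\sigma$ with $A_\sigma\cap Z\ne\emptyset$;
\item $Z$ meets at most $2\,|X\setminus Y'|$ intact $4$-parts;
\item $\cA^Z$ is a $(4\cdot9^L|X|)$-neighbor of $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y_{s+1}=Y'$ and $Y_{s+2}=Y''$.
The \emph{level} of an element of $Y''$ is the least $i$ such that it lies in $Y_i$.
The level of a performed swap is the common level of the elements of its trail.
Start with $Z=X$ and apply the following rules for as long as one of them enlarges $Z$.
\begin{enumerate}[(a)]
\item If $O\in\cO$ has exactly one element in $Z$, add an element of $(O\cap Y'')\setminus Z$ of least level.
\item If $A\in\cA$ has exactly one element outside $Z$, add that element.
\item If $\sigma$ is a performed swap and $A_\sigma$ meets $Z$, add $F_\sigma\setminus Z$.
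\end{enumerate}
In (a) and (b), we say that $O$ or $A$ \emph{calls} the new element.
The caller already meets $Z$. Let $i$ be the largest level of its elements in $Z$.
As $Y_i$ is safe, the called element exists and lies in $Y_i$.
So the rules are well defined, $Z\subseteq Y''$, and
\begin{equation}\label{eq:call}
\text{a part that calls an element already has an element in $Z$ of at least that level.}
\end{equation}
Each part calls at most once.
The final set $Z$ is safe and satisfies~(i).
Its elements that were not called, namely those of $X$ and those added by~(c), are the \emph{sources}.

Fix $\ell\ge0$, and call an element of $Z$ \emph{high} if its level exceeds $\ell$.
The \emph{surplus} of a part of $\cA$ or $\cO$ is its number of high elements, minus two if it called a high element.
By~\eqref{eq:call}, no surplus is negative.
Every element lies in one part of $\cA$ and in one part of $\cO$, so the surpluses add up to twice the number of high sources.
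Hence
\begin{equation}\label{eq:surplus}
\#\{\text{parts with positive surplus}\}\ \le\ 2\cdot\#\{\text{high sources}\}\;.
\end{equation}

For (ii), take $\ell=s+1$.
The high sources are the elements of $X\setminus Y'$.
If an intact $4$-part meets $Z$, then all its elements in $Z$ are high, and there are four of them if it made a call.
So its surplus is positive, and (ii) follows from~\eqref{eq:surplus}.

To prove (iii), we first bound the number of sources.
Let $b_\ell$ be the number of sources that lie in $X$ or were added by (c) for a swap of level greater than $\ell$.
These include all high sources.
Let $n_\ell$ be the number of performed swaps $\sigma$ of level $\ell$ such that $A_\sigma$ meets $Z$.
We claim that
\begin{equation}\label{eq:growth}
n_\ell\ \le\ 2\,b_\ell\;.
\end{equation}
For such a swap $\sigma$, let $z$ be the first element of $T_\sigma\cup A_\sigma$ to enter $Z$, breaking ties arbitrarily.
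Its level is at least $\ell$, and is equal to $\ell$ exactly if $z\in T_\sigma$.
There are three cases.

Suppose that $z$ is high, so that $z\in A_\sigma$.
If $A_\sigma$ made a call, then $A_\sigma\subseteq Z$ and three of its elements are high.
With or without a call, $A_\sigma$ has positive surplus. We charge $\sigma$ to $A_\sigma$.

Suppose that $z\in T_\sigma$ is a source.
Rule (c) cannot have been applied to $\sigma$ yet, so $z\in X$ or $z$ was added for another swap, of level at least $\ell$.
That level is not $\ell$, because the trails of one round are disjoint.
Thus $z$ is counted in $b_\ell$, although it is not high. We charge $\sigma$ to $z$.

Suppose that $z\in T_\sigma$ was called.
The part of $\cA$ containing $z$ has a second element in $T_\sigma\cup A_\sigma$, which was still outside $Z$, so this part is not the caller.
Nor is $O_\sigma$, which has three elements of level less than $\ell$.
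So the caller is another vertex $O$ of the path of $T_\sigma$.
The set $O\cap Y_\ell$ consists of two elements of $T_\sigma$.
By the choice of $z$, the element that $O$ had in $Z$ when it called is therefore high.
As $O$ called no high element, it has positive surplus. We charge $\sigma$ to $O$.

Swaps of the same level have distinct sets $A_\sigma$, and their paths lie in distinct trees.
So nothing is charged twice, and \eqref{eq:growth} follows from~\eqref{eq:surplus}.

Now $b_{s+2}=|X|$ and $b_{\ell-1}\le b_\ell+4n_\ell\le9\,b_\ell$, with $b_{\ell-1}=b_\ell$ if no swap has level $\ell$.
Fewer than $L$ levels have swaps, so there are $b_0\le9^L|X|$ sources.
Finally, take $\ell=0$, so that all of $Z$ is high.
Every large part $A\in\cA$ that meets $Z$ has positive surplus, and so does every $O\in\cO$ with $|O\cap Z|\ge3$.
By~\eqref{eq:surplus}, there are at most $2b_0$ such sets.
Each large part in which $\cA$ and $\cA^Z$ differ is $A$, $A\setminus Z$, or $O\cap Z$ for one of them, and (iii) follows.
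\end{proof}

\begin{lemma}\label{lem:nofour}
If $O\in\cO$ and $|O\cap Y|\ge4$, then $O=O_\sigma$ for a performed swap $\sigma$.
\end{lemma}
\begin{proof}
Suppose not, and apply Lemma~\ref{lem:local} with $Y'=Y''=Y$ and $X=O\cap Y$.
The set $Z\subseteq Y$ meets no $5$-part of $\cA$ and no intact $4$-part.
Each $A_\sigma$ that it meets is compensated in $\cA^Z$ by the part $O_\sigma\cap Z\supseteq F_\sigma$.
The part $O\cap Z$ contributes at least one more unit to $\val_W$.
So $\cA^Z$ is a proper $q$-neighbor of $\cA$ of larger value, a contradiction.
\end{proof}

\subsection*{Exchanges that involve $5$-parts}

A ready set is \emph{clean} if its tree in $G_Y$ contains no element of an intact $4$-part.
Let $Y^*$ be obtained by $4$-saturating $Y$.
The $4$-fixed elements for $Y^*$ are those in the $5$-parts of $\cA$.

\begin{lemma}\label{lem:clean}
At most $4n/L$ ready sets are not clean.
The tree of a clean set contains no element of $Y^*\setminus Y$, and it is also a tree of $G_{Y^*}$.
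\end{lemma}
\begin{proof}
Consider the family of at most $n/L$ swaps chosen in the last round.
By its maximality, the tree of each ready set that is not clean contains an element of $A_\sigma$ for some $\sigma$ in the family.
Distinct ready sets lie in distinct trees, so there are at most $4n/L$ of these sets.

Let $O$ be clean.
By Lemma~\ref{lem:forest}(ii), every element outside $Y$ in its tree belongs to an edge or to a $5$-part of $\cA$.
As $Y^*$ is safe, it contains both elements of an edge or neither.
If it contained some edges of this tree, a vertex other than $O$ would be incident with exactly one of them, and would have exactly one element in $Y^*$.
This is impossible, and the second statement follows.
\end{proof}

Call $O\in\cO$ \emph{marked} if $|O|=5$ and $|O\cap Y^*|\ge4$.
For each clean set $O$ and each $e\in O\setminus Y$, fix a trail for $Y$ that starts at $e$.
For each marked set $O$ with $|O\cap Y^*|=4$, fix a trail for $Y^*$ from $O$, taking $k=4$.
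By Lemmas~\ref{lem:forest} and~\ref{lem:clean}, no clean set is marked, and the fixed trails are pairwise disjoint trails for $Y^*$ that end in $5$-parts of $\cA$.

An \emph{exchange} is a choice of at most $250L$ clean or marked sets, and of some of their fixed trails, such that
\begin{itemize}
\item one or two trails are chosen for each chosen clean set;
\item the trail of each chosen marked set is chosen, if it has one;
\item no $5$-part of $\cA$ contains the ends of more than three chosen trails.
\end{itemize}

\begin{lemma}\label{lem:exchange}
Suppose that an exchange has $p_1$ clean sets with one chosen trail, $p_2$ clean sets with two chosen trails, and $p_*$ marked sets, and that its trails end in $t$ distinct parts of $\cA$. Then
\[W(p_2+p_*-t)+p_1-11\,p_*\ \le\ 0\;.\]
\end{lemma}
\begin{proof}
Let $Y'$ be the union of $Y$ and the chosen trails of clean sets.
Let $Y''$ be the union of $Y^*$ and all chosen trails.
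Both are safe, because each $5$-part keeps at least two elements, and $Y'$ meets no intact $4$-part.
Let $X$ be the union of the sets $O\cap Y''$ over the chosen sets $O$.
Then $|X|\le1250L$ and $|X\setminus Y'|\le5p_*$.
Lemma~\ref{lem:local} gives a proper $q$-neighbor $\cA^Z$ of $\cA$.

Suppose that $Z$ meets $A_\sigma$ for $j$ performed swaps $\sigma$.
Then the parts of $\cA$ that meet $Z$ contribute at most $Wt+j+10p_*$ to $\val_W(\cA)$.
The chosen sets give parts of $\cA^Z$ of total value $W(p_2+p_*)+p_1$.
Each of the $j$ sets $O_\sigma$ has at least four elements in $Z$.
None of them is clean, so at least $j-p_*$ of them are not chosen.
Hence $\val_W(\cA^Z)-\val_W(\cA)$ is at least the expression in the statement, and it is at most zero by stability.
\end{proof}

\section{Approximation ratio}
\label{sec:ratio}

We keep the notation of Section~\ref{sec:local} and abbreviate $a_i(\cA)$ to $a_i$.
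Let $g_4$ and $g_5$ be the numbers of clean sets of sizes four and five.
As $\cA$ is proper,
\begin{equation}\label{eq:count}
3\,|\cA|\ =\ n+a_2-a_4-2a_5\;.
\end{equation}
So we need an upper bound on $a_2$ and a lower bound on $a_4+2a_5$.
The first is a version of an inequality of Duh and F\"urer~\cite{DF}.

\begin{lemma}\label{lem:pairs}
For every $W\ge1$, we have $a_2\le m$.
\end{lemma}
\begin{proof}
Otherwise, take a minimal collection of $2$-parts of $\cA$ that meets fewer parts of $\cO$ than it has members.
Let $j$ be its size and $Z$ its union.
By minimality, $Z$ meets exactly $j-1$ parts of $\cO$, each in at least two elements.
As $|Z|=2j$, the large sets among these intersections are either two sets of size three or one set of size four.
In both cases, $\cA^Z$ is a proper $2$-neighbor of $\cA$ with a larger score.
\end{proof}

\begin{lemma}\label{lem:basic}
For every $W\ge1$, we have $4a_4+5a_5\ge2m_4+3m_5-g_4-g_5-4n/L$.
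\end{lemma}
\begin{proof}
Let $x$ be the number of performed swaps.
There are $4(a_4-x)+5a_5$ elements that are $3$-fixed for $Y$.
By Lemma~\ref{lem:clean}, at most $m_3+g_4+g_5+4n/L$ parts of $\cO$ are ready.
By Lemma~\ref{lem:nofour}, only $x$ parts of $\cO$ have four or five elements in $Y$.
So Lemma~\ref{lem:forest}(iii) gives
\[n\ \le\ 4(a_4-x)+5a_5+2m+(m_3+g_4+g_5+4n/L)+3x\;.\]
The statement follows because $n-2m=m_3+2m_4+3m_5$.
\end{proof}

Next we analyze the first local search.
The auxiliary graph below is of a kind commonly used for set packing; see for instance~\cite{SW}.
There one searches it for subgraphs of logarithmic size.
Here constant size is enough, because an edge that merely touches the subgraph already yields a $4$-part.

\begin{lemma}\label{lem:first}
If $W=25$, then $4a_4+11a_5\ge2m_4+5m_5-5n/L$.
\end{lemma}
\begin{proof}
No marked set is contained in $Y^*$, as it would form by itself an exchange with $p_*=1$ and $t=0$, contradicting Lemma~\ref{lem:exchange}.
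So each marked set has a trail. Let $h$ be the number of marked sets.
Lemma~\ref{lem:forest}(iii) for $Y^*$ and Lemma~\ref{lem:clean} give
\begin{equation}\label{eq:five}
5a_5\ \ge\ \sum_{O\in\cO}\bigl(|O|-\max\{2,|O\cap Y^*|\}\bigr)\ \ge\ g_4+2m_5-h\;.
\end{equation}
We will show that
\begin{equation}\label{eq:sparse}
g_5+h\ \le\ (1+1/L)\,a_5\;.
\end{equation}
The lemma then follows by adding \eqref{eq:five} to the inequality of Lemma~\ref{lem:basic} and using $a_5\le n$.

Let $\Gamma$ be the multigraph whose vertices are the $5$-parts of $\cA$, in which each clean set of size five is an edge joining the parts where its two trails end.
Each marked set puts a \emph{mark} on the part where its trail ends.
Edges and marks are called \emph{items}.
Suppose that \eqref{eq:sparse} fails.
Take a minimal vertex set $V'$ whose induced subgraph $\Gamma'$, with its marks, has more than $(1+1/L)|V'|$ items.
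By minimality,
\begin{equation}\label{eq:expand}
\text{any $j\ge1$ vertices of $\Gamma'$ are incident with more than $(1+1/L)j$ items of $\Gamma'$.}
\end{equation}
Let $K=125L$.
In the exchanges below, the edges of the path or cycle under consideration are chosen with both their trails, and no vertex receives more than three ends.

First, $\Gamma'$ has no cycle with $j\le K$ vertices, loops and parallel edges included.
Indeed, by~\eqref{eq:expand}, a further item would be incident with such a cycle.
Choose the cycle and this item, the latter with one trail that ends on the cycle.
The expression in Lemma~\ref{lem:exchange} equals $1$ if the item is an edge, and $25-11$ if it is a mark.
Both are positive, a contradiction.

Second, no path of $\Gamma'$ with at most $K$ vertices carries two marks.
Otherwise, choose the two marks and the subpath between them.
Then $p_2=t-1$ and $p_*=2$, and the expression equals $25-22>0$.

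Now take a longest path of $\Gamma'$ among those with at most $K$ vertices.
Suppose that it has fewer than $K$ vertices.
Then every edge at one of its extremities belongs to the path.
As each vertex is incident with at least two items, the path carries two marks, which is impossible.
So it has $K$ vertices and, by~\eqref{eq:expand}, it is incident with more than $K+125$ items.
Of these, $K-1$ are its edges and at most one is a mark.
The other items, more than $125$ in number, are edges with exactly one endpoint on the path.
A vertex contains at most five ends of trails, so $26$ of these edges touch the path at distinct vertices.
Choose the path and these $26$ edges, each of them with its trail that ends on the path.
Then $p_2=t-1$, $p_1=26$, and $p_*=0$, so the expression equals $1$.
This contradiction proves~\eqref{eq:sparse}.
\end{proof}

In the second local search, three $4$-parts are worth more than one $5$-part. This limits the number of clean sets.

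\begin{lemma}\label{lem:second}
If $W=\frac{11}4$, then $g_4+2g_5\le2a_5$.
\end{lemma}
\begin{proof}
The clean sets have $g_4+2g_5$ fixed trails.
Suppose that three of them end in the same $5$-part, and consider the exchange formed by these trails and their sets.
If the sets are distinct, the expression in Lemma~\ref{lem:exchange} is $3-W>0$.
Otherwise $p_1=p_2=t=1$, and it is $1$.
So each $5$-part contains at most two ends of these trails.
\end{proof}

\begin{lemma}\label{lem:three}
The numbers $a_4=a_4(\cA_2)$ and $a_5=a_5(\cA_2)$ satisfy
\begin{align}
4a_4+11a_5&\ \ge\ 2m_4+5m_5-5n/L\;,\label{eq:A}\\
4a_4+7a_5&\ \ge\ 2m_4+3m_5-5n/L\;,\label{eq:B}\\
4a_4+6a_5&\ \ge\ \tfrac32m_4+3m_5-5n/L\;.\label{eq:C}
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:first}, inequality \eqref{eq:A} holds for $\cA_1$.
Its left side is $4\,\val_{11/4}$, which the second local search does not decrease, because $\cA_1$ is proper.
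So it holds for $\cA_2$.

Now take $\cA=\cA_2$.
Lemma~\ref{lem:second} gives $g_4+g_5\le2a_5$.
Together with $g_4\le m_4$, it also gives $g_4+g_5\le a_5+m_4/2$.
Substituting these bounds in Lemma~\ref{lem:basic}, we obtain \eqref{eq:B} and~\eqref{eq:C}.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $L\ge2$, algorithm \textsc{TwoWeights} runs in polynomial time and returns a spanning arborescence with at least $(\frac{139}{168}-\frac1L)\,\opt(D)$ leaves.
Hence, for every $\eps>0$, there is a deterministic $(\frac{168}{139}+\eps)$-approximation for \maxleaves\ on rooted dags.
\end{theorem}
\begin{proof}
The running time was discussed in Section~\ref{sec:algo}.
Multiply \eqref{eq:A}, \eqref{eq:B}, and \eqref{eq:C} by $\frac5{56}$, $\frac3{56}$, and $\frac6{56}$, respectively, and add them. This gives, for $\cA_2$,
\[a_4+2a_5\ \ge\ \frac{25}{56}\,m_4+\frac{52}{56}\,m_5-\frac{5n}{4L}\;.\]
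By \eqref{eq:count} and Lemma~\ref{lem:pairs},
\begin{align*}
3\,(n-|\cA_2|)&\ \ge\ 2n-m+a_4+2a_5\\
&\ \ge\ 3m_2+5m_3+\frac{417}{56}\,m_4+\frac{556}{56}\,m_5-\frac{5n}{4L}\\
&\ \ge\ \frac{139}{56}\,(m_2+2m_3+3m_4+4m_5)-\frac{5n}{4L}\ =\ \frac{139}{56}\,(n-m)-\frac{5n}{4L}\;.
\end{align*}
As $\cO$ is proper, $n\le2(n-m)$.
So $n-|\cA_2|\ge\rho\,(n-m)$, where $\rho=\frac{139}{168}-\frac1L$.

By Lemma~\ref{lem:reduction}, the output has at least $1+5|\cB|+(n-|\cA_2|)$ leaves.
A partition of $V(D)\setminus\{r\}$ restricts to one of $U_0$, so Lemmas~\ref{lem:reduction} and~\ref{lem:proper} give
\[\opt(D)\ \le\ |V(D)|-c(U_0)\ =\ 1+6|\cB|+(n-m)\;.\]
Since $\rho\le\frac56$, the output has at least $\rho\cdot\opt(D)$ leaves.
\end{proof}

\section{Bounded out-degree and set cover}
\label{sec:cover}

Without $5$-parts, the analysis extends the ratio $\frac65$ of Duh and F\"urer, up to $\eps$, from sets of size three to sets of size four.

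\begin{theorem}\label{thm:four}
For every $\eps>0$, there is a $(\frac65+\eps)$-approximation for \maxleaves\ on rooted dags with all out-degrees at most four.
\end{theorem}
\begin{proof}
Here $a_5=m_5=0$, so \eqref{eq:B} reads $a_4\ge\frac12m_4-\frac{5n}{4L}$. Therefore
\[3\,(n-|\cA_2|)\ \ge\ 3m_2+5m_3+\frac{15}2\,m_4-\frac{5n}{4L}\ \ge\ \frac52\,(n-m)-\frac{5n}{4L}\;,\]
and we conclude as in Theorem~\ref{thm:main}, with $\rho=\frac56-\frac1L$.
\end{proof}

Apart from Lemma~\ref{lem:reduction}, we used only three properties of the feasible sets: they include all singletons, they are closed under taking nonempty subsets, and those of size at most six can be listed in polynomial time.
So the ratio $\frac{168}{139}+\eps$ holds for complementary set cover in general.
This includes the unweighted spanning star forest and color saving problems of~\cite{ACKK}, where the feasible sets are the subsets of closed neighborhoods and the independent sets, respectively.
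For the usual objective, we improve both ratios of F\"urer and Yu~\cite{FY} quoted in the introduction.

\begin{theorem}\label{thm:cover}
For every $\eps>0$, unweighted $4$-set cover has a $(\frac32+\eps)$-approximation, and unweighted $5$-set cover has a $(\frac{101}{60}+\eps)$-approximation.
\end{theorem}
\begin{proof}
Let the feasible sets be the nonempty subsets of the given sets. Then $\cB=\emptyset$.
The algorithm finds a cover of size at most $|S(\cA_0)|+|\cA_2|$, and the optimum is $|S(\cA_0)|+m$ by Lemma~\ref{lem:proper}.
Also, $3|\cA_2|\le n+m-a_4-2a_5$ and $n\le5m$.

For $4$-set cover, \eqref{eq:B} gives $3|\cA_2|\le3m_2+4m_3+\frac92m_4+\frac{5n}{4L}$, so $|\cA_2|\le(\frac32+\frac3L)\,m$.

For $5$-set cover, add $\frac1{10}$ times \eqref{eq:A} to $\frac3{20}$ times \eqref{eq:C} to get $a_4+2a_5\ge\frac{17}{40}m_4+\frac{19}{20}m_5-\frac{5n}{4L}$. Then
\[3|\cA_2|\ \le\ 3m_2+4m_3+\frac{183}{40}\,m_4+\frac{101}{20}\,m_5+\frac{5n}{4L}\;,\]
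so $|\cA_2|\le(\frac{101}{60}+\frac3L)\,m$.
\end{proof}

\section{Future directions}
\label{sec:future}

The natural next target is the ratio $\frac65$ on all rooted dags, which we did not reach.
Our guarantee of $\frac{139}{168}$ falls short of $\frac56$ by $\frac1{168}$.
This gap cannot be closed by combining the inequalities of Lemma~\ref{lem:three} differently.
Up to the error terms, all three are tight when $m_4=m_5$, $a_4=\frac38m_5$, and $a_5=\frac12m_5$.
We do not know whether the algorithm can actually end with these values.

The exponent of the running time is exponential in $1/\eps$, and we made no attempt to reduce it.
A practical algorithm with a similar ratio would be of interest.

Finally, the set systems that come from dags have only one generating set per vertex, and our analysis makes no use of this sparsity.
Can it be exploited to obtain a better ratio for dags than for complementary set cover in general?

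\end{document}
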